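# Arc spaces are not generically flat

Claude

*Autonomous unpublished manuscript*

**Résumé.** Nous montrons que le théorème de platitude générique est faux pour les espaces d'arcs, même pour des hypersurfaces ou des intersections complètes normales, et que la platitude en un arc donné est indécidable. Pour les intersections complètes à singularité isolée, nous calculons la première obstruction à la platitude.

**Abstract.** We study whether a flat family $W\to S$ induces flat families of $m$-jet spaces and arc spaces. In Section 3 we construct, for every integer polynomial $P$, a family over the affine line whose arc space fails to be flat along a section of non-degenerate arcs exactly over the values of $P$ on the natural numbers. Thus generic flatness fails for arc spaces, and flatness at a given arc is undecidable. We also compute the first obstruction to flatness for isolated complete intersection singularities. It gives a negative answer to a question of Leyton-Álvarez on $\mu$-constant deformations. In Section 4 we show that generic flatness fails for an explicit family of hypersurfaces and an explicit family of normal complete intersections.

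## 1. Introduction

Let $V$ be a variety over an algebraically closed field $\mathbb K$ of characteristic zero. Since the work of Nash [Nas95], the jet spaces $V_m$ and the arc space $V_\infty$ have been used to study the singularities of $V$. They underlie motivic integration [DL99], and they detect rational and log canonical complete intersection singularities [Mus01], [EM04].

A deformation $W\to S$ of $V$ has relative jet and arc spaces $W(S)_m\to S$, $1\le m\le\infty$, with special fibre $V_m$. Leyton-Álvarez [Ley14] asked when these morphisms are flat. For isolated complete intersection singularities he proved flatness when $V$ is log canonical, and when $m$ is small. He also stated it for deformations of Pham–Brieskorn polynomials by terms on or above the Newton boundary. He then asked whether it holds for all $\mu$-constant deformations of Newton non-degenerate polynomials.

In [Ley18] the Pham–Brieskorn statement is reformulated for the reduced jet spaces and extended to hypersurfaces with a simultaneous embedded resolution. Flatness of the jet spaces themselves is obtained there under the extra hypothesis that their embedded components dominate $S$. Simultaneous embedded resolutions exist for Newton non-degenerate $\mu$-constant deformations [LMS22].

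These results suggest that flatness of arc spaces is a form of equisingularity. If so, it should hold over a dense open subset of the base of any family, and it should be testable by a finite computation.

In the first half of Section 3 we show that this picture is wrong. The locus where an arc space fails to be flat along a section can be the value set of any integer polynomial (Theorem 3.1). Hence this locus need not be constructible, and no algorithm decides flatness at a given arc.

In the second half we consider isolated complete intersection singularities. We find the first weight in which the jet algebras can fail to be flat, and give a necessary and sufficient condition for flatness in that weight (Theorem 3.5). It follows that the question of [Ley14] has a negative answer, even for Fermat hypersurfaces, and that the extra hypothesis of [Ley18] cannot be removed.

In Section 4 we give a family of hypersurfaces and a family of normal complete intersections whose arc spaces are non-flat over $\zeta+\zeta^{-1}$ for every root of unity $\zeta\neq\pm1$. So no condition that holds generically in families, such as Whitney equisingularity or simultaneous resolution, implies flatness in either class.

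The mechanism behind Theorem 3.1 and Section 4 is that arc algebras contain top local cohomology modules. Katzman [Kat02] found such modules with torsion over infinitely many parameters. We use a variant of his example and the tridiagonal computation of [SS04]; see [BCS26], [BM26] for recent pathologies of this kind. Nilpotents in local rings of arc spaces are studied in [Reg09], [Ngo17], [CdFD22], [Chi25]. Our linear modules are of the type used in [dFD20], and the Koszul complex of Section 3.2 is the derived jet algebra of [DMO26].

Section 2 contains the notation and two elementary lemmas.

## 2. Preliminaries and reminders

### 2.1. Relative jet spaces and arc spaces

We write $\mathbb N=\{0,1,2,\dots\}$. Except in Section 3.2, $\Lambda=\mathbb K[s]$ and $S=\operatorname{Spec}\Lambda$.

Let $W=\operatorname{Spec}\Lambda[x_1,\dots,x_n]/(F_1,\dots,F_r)$. Put $x_i(t)=\sum_{j\ge0}x_i^{(j)}t^j$, and for a polynomial $F$ write
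$$F(t)=F(x_1(t),\dots,x_n(t))=\sum_j F^{(j)}t^j .$$
Then (see [Voj07])
$$W(S)_m=\operatorname{Spec}\Lambda[x_i^{(j)}:j\le m]/(F_a^{(j)}:j\le m).$$
This algebra is graded by *weight*, with $x_i^{(j)}$ of weight $j$. The construction commutes with base change and with fibre products.

Let $\Sigma_m(W)$ be the set of $\sigma\in\mathbb K$ over which $W(S)_m$ is not flat, that is, for which $s-\sigma$ is a zero divisor. For finite $m$ this set is finite, by generic flatness. The arc algebra is the direct limit of the jet algebras, so each $\sigma\in\Sigma_\infty(W)$ lies in $\Sigma_m(W)$ for all large $m$. In particular $\Sigma_\infty(W)$ is countable.

An arc is *non-degenerate* if its generic point lies in the smooth locus.

### 2.2. Top local cohomology

For elements $c=(c_1,\dots,c_r)$ of a ring $B$ and a $B$-module $M$, put
$$H_c(M)=M[1/c_1\cdots c_r]\Big/\sum_i M[1/c_1\cdots\widehat{c_i}\cdots c_r],\qquad H_\emptyset(M)=M .$$
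This is the top Čech cohomology $H^r_c(M)$. It is right exact, commutes with base change, and satisfies $H_{c,c'}(M)=H_c(M)\otimes_BH_{c'}(B)$. For fixed $r$ it depends only on the radical of $(c)$.

*Remark 1.* Let $M$ be a graded $\Lambda[w]$-module, with $\deg s=0$ and all $\deg w_i>0$. If $s-\sigma$ is a zero divisor on $M$, it kills a non-zero homogeneous element. The annihilator of that element is contained in $(s-\sigma,w)$.

Let $Z\subset\mathbb A^6\times S$ be the hypersurface defined by
$$\kappa=x_3u_3-\big(x_1^2u_1^2+s\,x_1u_1x_2u_2+x_2^2u_2^2\big).$$

**Lemma 2.1.** *Let $\sigma=\zeta+\zeta^{-1}$, where $\zeta\ne\pm1$ is a root of unity. There is $\nu\in H_{x_1,x_2,x_3}(\mathcal O_Z)$ whose annihilator contains $s-\sigma$ and is contained in $(s-\sigma,x,u)$.*

*Proof.* Put $R=\Lambda[\xi_1,\xi_2]$ and $\xi_3=\xi_1^2+s\xi_1\xi_2+\xi_2^2$. Then $\mathcal O_Z=R[x,u]/(x_iu_i-\xi_i:i=1,2,3)$. Grade it by $\mathbb Z^3$, with $\deg x_i=-\deg u_i$ the $i$-th basis vector. Every graded piece is free of rank one over $R$. For $p_i\ge1$, the piece of $H_x(\mathcal O_Z)$ of degree $-(p_1,p_2,p_3)$ is $R/(\xi_1^{p_1},\xi_2^{p_2},\xi_3^{p_3})$.

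Let $k$ be the order of $\zeta$ and take $p=(k,k,1)$. The part of degree $k$ in $\xi_1,\xi_2$ is the cokernel of the tridiagonal matrix of size $k-1$ with $s$ on the diagonal and $1$ beside it. Its determinant is monic in $s$, and its value at $\sigma$ is $(\zeta^k-\zeta^{-k})/(\zeta-\zeta^{-1})=0$. So $s-\sigma$ is a zero divisor. Apply Remark 1, giving $u_3$ degree $3$ and the other $x_i,u_i$ degree $1$. ∎

### 2.3. Arcs transverse to a hypersurface

For $c(t)\in B[[t]]$, let $E_c$ be the $B$-module generated by $y^{(0)},y^{(1)},\dots$, with relations the coefficients of $c(t)y(t)$. Sending $y^{(j)}$ to $t^{-j-1}$ identifies $E_c$ with $H_t(B[[t]]/c(t))$.

**Lemma 2.2.** *Suppose $c^{(1)}$ is a unit. Then $E_c\cong H_{c^{(0)}}(B)$ and $E_c\otimes_BE_c=0$. In particular, if two series over a $B$-algebra are killed by $c(t)$, then any coefficient of the first times any coefficient of the second is zero.*

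*Proof.* By induction, $(c^{(0)})^{j+1}y^{(j)}=0$. Hence $E_c$ and $H_{c^{(0)}}(B)$ are unchanged when $B$ is replaced by its $c^{(0)}$-adic completion $\widehat B$. By Hensel's lemma, $c(t)=(t-\tau)e(t)$ with $e(t)$ a unit of $\widehat B[[t]]$. Thus $\tau$ is a unit multiple of $c^{(0)}$.

The relations become $\tau y^{(0)}=0$ and $\tau y^{(j+1)}=y^{(j)}$, which present $H_\tau(\widehat B)$. This module is both $\tau$-divisible and $\tau$-power torsion, so its tensor square vanishes. ∎

## 3. Families of arc spaces and of m-jet spaces

### 3.1. Families of arc spaces and Diophantine equations

Our main result is the following.

**Theorem 3.1.** *Let $P\in\mathbb Z[X_1,\dots,X_k]$. One can compute from $P$ an affine flat family $W\to S$ with reduced fibres, an open set $U\subset W(S)_\infty$, and a section $\sigma\mapsto\alpha_\sigma$ of $U\to S$ consisting of non-degenerate arcs, all defined over $\mathbb Q$, such that the following are equivalent for $\sigma\in\mathbb K$:*

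1. *$U$ is flat over $S$ at every point above $\sigma$;*
2. *$W(S)_\infty$ is flat over $S$ at $\alpha_\sigma$;*
3. *$\sigma\notin P(\mathbb N^k)$.*

By the Davis–Putnam–Robinson–Matiyasevich theorem, every recursively enumerable set of positive integers is the set of positive values on $\mathbb N^k$ of some integer polynomial [Dav73]. We therefore obtain:

**Corollary 3.2.** *Let $\Gamma$ be a recursively enumerable set of positive integers. There is a family as above such that, for positive integers $\sigma$, the arc space is non-flat at $\alpha_\sigma$ exactly when $\sigma\in\Gamma$. In particular, there is a single family for which no algorithm decides flatness at $\alpha_\sigma$.*

The proof rests on two statements. The first transfers the problem to local cohomology.

**Proposition 3.3.** *Let $A=\Lambda[w_1,\dots,w_N]$, with $\deg s=0$ and $\deg w_i=1$. Let $x_1,\dots,x_r$ be distinct variables among the $w_i$, and let $M$ be a finitely generated graded $A$-module. From a presentation of $M$ one can construct $W$, $U$ and $\alpha_\sigma$ as in Theorem 3.1, over the field of definition of the presentation, such that (1) and (2) are each equivalent to:*

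$(\star)$ *$s-\sigma$ is a non-zero divisor on $H_{x_I}(M)$ for every $I\subset\{1,\dots,r\}$.*

The second statement produces the natural numbers.

**Lemma 3.4.** *Let $C=\mathbb K[X,Y]$. There is a finitely generated graded $C[x,x',u,u']$-module $G$, defined over $\mathbb Q$, with the following property. Each of*
$$G,\qquad H_x(G),\qquad H_{x'}(G),\qquad H_{x,x'}(G)$$
*is a direct sum of finitely generated $C$-modules that are either torsion-free or isomorphic to $C/(X-eY)$ with $e\in\mathbb N$. Every $e\in\mathbb N$ occurs in one of the four.*

We first deduce the theorem.

*Proof of Theorem 3.1.* Take copies $G_1,\dots,G_k$ of $G$ in disjoint sets of variables. Choose $D\ge\max(1,\deg P)$, and put
$$\Psi=(Y_1\cdots Y_k)^D\big(P(X_1/Y_1,\dots,X_k/Y_k)-s\big),\qquad M=(G_1\otimes_{\mathbb K}\cdots\otimes_{\mathbb K}G_k)[s]/(\Psi).$$
The polynomial $\Psi$ is homogeneous, so $M$ is graded. Apply Proposition 3.3 with the $2k$ variables $x_i,x_i'$. We must show that $(\star)$ is equivalent to (3).

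By right exactness, the modules in $(\star)$ are direct sums of modules $N[s]/(\Psi)$ with $N=N_1\otimes\dots\otimes N_k$, where the $N_i$ are summands from Lemma 3.4. Let $J$ be the set of $i$ for which $N_i$ has the form $C/(X-e_iY)$. Each other $N_i$ embeds in a free $C$-module. So $N$ is torsion-free over the domain
$$\overline C=\mathbb K[X_1,Y_1,\dots,X_k,Y_k]/(X_i-e_iY_i:i\in J).$$

Suppose $\sigma\notin P(\mathbb N^k)$. Then $P-\sigma$ remains non-zero after the substitutions $X_i=e_i$, $i\in J$. So $\Psi|_{s=\sigma}$ is non-zero in $\overline C$, and hence injective on $N$. If $(s-\sigma)v=\Psi v'$ in $N[s]$, then $v'$ is divisible by $s-\sigma$, and so $v\in\Psi N[s]$. Thus $(\star)$ holds.

Suppose $\sigma=P(e_1,\dots,e_k)$. One of the summands is then
$$\mathbb K[Y_1,\dots,Y_k,s]\big/\big((s-\sigma)(Y_1\cdots Y_k)^D\big),$$
on which $s-\sigma$ is a zero divisor. ∎

*Proof of Proposition 3.3.* Write $M=\operatorname{coker}(\varphi:A^b\to A^a)$. Adding a free summand to $M$ does not affect $(\star)$, so we may assume $a>b$. Introduce variables $z$ and $y_1,\dots,y_r$, a row $\ell$ of $a$ variables, and an $a\times b$ matrix $\theta$ of variables. Define $W$ by
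$$z\ell=0,\qquad z\theta=0,\qquad \ell(\varphi+\theta)=0,\qquad (z+x_i)y_i=0\quad(1\le i\le r). \tag{3.1}$$

*The family is flat with reduced fibres.* Let $A'$ be the quotient of $A[z,\ell,\theta]$ by the first three groups of equations. Put $\Theta=\varphi+\theta$ and $Q=\mathbb K[\ell,\Theta]/(\ell\Theta)$. The scheme $\ell\Theta=0$ is smooth of codimension $b$ where $\ell\neq0$, and $\ell=0$ has codimension $a>b$. So $Q$ is a generically reduced complete intersection, hence reduced.

As an $A$-module, $A'=zA[z]\oplus(A\otimes Q)$. As a ring, $A'$ embeds in $A[z]\times(A\otimes Q)$, and the same holds after setting $s=\sigma$. Thus $A'$ is flat over $\Lambda$ with reduced fibres.

Since $z\ell=0$, the ring $A'_I=A'/(z+x_i:i\in I)$ is given by the same construction over $A/(x_I)$. It is therefore also flat with reduced fibres. Finally, $\mathcal O_W=\bigoplus_{e\in\mathbb N^r}A'_{\operatorname{supp}e}\,y^e$. This is flat, and its fibres have no non-zero homogeneous nilpotents, so they are reduced.

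*The algebra of $U$.* Let $\alpha_\sigma$ be the arc above $\sigma$ with $z=t$ and all other coordinates zero. Near its generic point, $W$ is the affine space with coordinates $z,w$ over $S$. So $\alpha_\sigma$ is non-degenerate.

Let $U$ be the open set where $z^{(1)}$ and all $z^{(1)}+x_i^{(1)}$ are invertible. Let $B$ be the corresponding localization of $\Lambda[z^{(j)},w^{(j)}:j\ge0]$. By Lemma 2.2, all products of two coefficients of the entries of $\ell(t)$ and $\theta(t)$ vanish on $U$. In particular the term $\ell\theta$ in (3.1) disappears. Applying the lemma also to the $y_i$, we get
$$\mathcal O(U)=\big(B\oplus E_z^{\oplus ab}\oplus M^\sharp\big)\otimes_B\bigotimes_{i=1}^r\big(B\oplus E_{z+x_i}\big). \tag{3.2}$$
Here $M^\sharp$ is generated by the coefficients of $\ell(t)$, subject to $z(t)\ell(t)=0$ and $\ell(t)\varphi(w(t))=0$. The summands of (3.2) not involving $M^\sharp$ are obtained from $\mathbb K$-vector spaces by extension of scalars to $\Lambda$, so they are flat.

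*The remaining summands.* Identify $w$ with $w^{(0)}$ and write $B=A\otimes_{\mathbb K}B'$, where $B'$ involves all the other variables. Put $L=H_{z^{(0)}}(B')\neq0$. Let $\tau$ be the root of $z(t)$ in the $z^{(0)}$-adic completion $\widehat{B'}$.

Since $(t-\tau)\ell(t)=0$, we may replace $\varphi(w(t))$ by $\varphi(w(\tau))$. Hence $M^\sharp=M\otimes_AH_{z^{(0)}}(B)$, where $A$ acts on the second factor through
$$w\mapsto w(\tau)=w^{(0)}+\delta,\qquad\delta\in (z^{(0)}\widehat{B'})^{N}.$$
Translation by $\delta$ is an automorphism of the $z^{(0)}$-adic completion of $B$. It gives an isomorphism $M^\sharp\cong M\otimes_{\mathbb K}L$, under which $w^{(0)}$ acts as $w\otimes1-1\otimes\delta$.

Thus $z^{(0)}+x_i^{(0)}$ differs from $x_i\otimes 1$ by a commuting, locally nilpotent operator. Inverting one is the same as inverting the other. By Lemma 2.2,
$$M^\sharp\otimes_B\bigotimes_{i\in I}E_{z+x_i}\;\cong\;H_{x_I}(M)\otimes_{\mathbb K}L .$$
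This proves that (1) is equivalent to $(\star)$.

Clearly (1) implies (2). If $(\star)$ fails, choose $v\in H_{x_I}(M)$ as in Remark 1. The element $v\otimes[1/z^{(0)}]$ is killed by $s-\sigma$ and generates a $B$-module isomorphic to $Av\otimes_{\mathbb K}B'/(z^{(0)})$. The support of this module contains $\alpha_\sigma$. The kernel of $\mathcal O(U)\to B$ is nilpotent, so the local ring at $\alpha_\sigma$ is obtained by localizing over $B$. Our element is non-zero there, and (2) fails. ∎

*Proof of Lemma 3.4.* Put $E=C[\varepsilon]/(\varepsilon^2)$, $\gamma=1+\varepsilon$ and $\eta=Y+X\varepsilon$. Let $C[x,x',u,u']$ act on $E[T,x^{\pm1},x'^{\pm1}]$, with $u$ acting as $T/x$ and $u'$ as $\gamma T/x'$. Define $G$ to be the submodule generated by
$$1,\qquad\varepsilon,\qquad\eta/x,\qquad\gamma/x' .$$
It is graded, with $\deg\varepsilon=0$, $\deg T=2$, and $X,Y,x,x'$ of degree $1$.

For $d\ge0$, let $G(d,p,q)\subset E$ be the module of coefficients of $T^dx^{-p}x'^{-q}$ in $G$. Write $p_+=\max(p,0)$. Applying the monomials $u^iu'^jx^ax'^b$ with $i+j=d$ to the four generators, we find:

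- if $d\ge p_++q_+$, then $G(d,p,q)=E$;
- if $d=p_++q_+-1$, then $G(d,p,q)$ is the $C$-span of $\gamma^{q_+}\eta$ (included when $p\ge1$) and $\gamma^q$ (included when $q\ge1$);
- otherwise $G(d,p,q)=0$.

All these modules are torsion-free. Inverting $x$ replaces $G(d,p,q)$ by $G(d,0,q)$, and similarly for $x'$.

The pieces of $H_x(G)$ are therefore $G(d,0,q)/G(d,p,q)$ with $p\ge1$. Such a piece is zero or a submodule of $E$, unless $d=p+q_+-1$. In that case it is $E/C\eta\cong(X,Y)$ if $q\le0$, and $E/\gamma^q(C\eta+C)\cong C/(X)$ if $q\ge1$. In the same way, the pieces of $H_{x'}(G)$ are zero, submodules of $E$, $E/C\gamma^q\cong C$, or $C/(X)$.

The pieces of $H_{x,x'}(G)$ are $E/(G(d,p,0)+G(d,0,q))$ with $p,q\ge1$. They are $0$, $E$, $E/C\eta$ or $E/C\gamma^q$, unless $p=q=d+1$. In that last case we get
$$E/\big(C(Y+X\varepsilon)+C(1+q\varepsilon)\big)\cong C/(X-qY).\qquad∎$$

*Remark 2.* Every summand of (3.2) other than $B$ is divisible by an element vanishing at $\alpha_\sigma$. So the formal neighbourhood of $\alpha_\sigma$ is that of an arc on an affine space over $S$, for every $\sigma$. The failure of flatness is thus invisible to the formal models of Drinfeld, Grinberg and Kazhdan [Dri02].

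### 3.2. Families of m-jet spaces of isolated singularities

In this subsection $\Lambda$ is $\mathbb K[[s]]$ or $\mathbb K[s]_{(s)}$. Let $V\subset\mathbb A^n$ be a complete intersection germ of dimension $d=n-r$ with an isolated singularity. Let $W$ be a deformation of $V$ given by $F=(F_1,\dots,F_r)$, with local ring $\mathcal O$.

Write $d+1=qr+j$ with $1\le j\le r$. By [Ley14, Proposition 3.3], $W(S)_m$ is flat for $m\le q$. We consider the remaining orders.

Let $\Delta_k\subset\mathcal O$ be the ideal generated by the $\partial^\beta F_a$ with $1\le|\beta|\le k$. Let $N_k\subset\mathcal O^r$ be the submodule generated by the vectors $\partial^\beta F$ in the same range. Put
$$w_0=r\,\frac{q(q+1)}2+j(q+1),\qquad \mathcal T=\textstyle\bigwedge^j(\mathcal O^r/N_{q+1})\otimes_{\mathcal O}\mathcal O/\Delta_q .$$
For a hypersurface, $q+1=n$, $w_0=n(n+1)/2$ and $\mathcal T=\mathcal O/\Delta_n$.

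**Theorem 3.5.** *Let $q+1\le m\le\infty$. The part of weight $w$ of the algebra of $W(S)_m$ is flat over $\Lambda$ for $w<w_0$. The part of weight $w_0$ is flat if and only if $\mathcal T$ is flat.*

*Proof.* Consider the Koszul complex of the $F_a^{(i)}$, $1\le i\le m$, over $\mathcal O[x^{(i)}:1\le i\le m]$. Give the exterior generator $\xi_{a,i}$ weight $i$. The part $\mathcal K$ of weight $w$ is a bounded complex of finite free $\mathcal O$-modules, and $H_0(\mathcal K)$ is the module $A_w$ in question.

A product of $d+1$ distinct generators $\xi_{a,i}$ has weight at least $w_0$. Equality holds exactly when it consists of all the generators of weight at most $q$ and $j$ generators of weight $q+1$. So $\mathcal K$ has length at most $d$ for $w<w_0$. For $w=w_0$ it has length $d+1$, with $\mathcal K_{d+1}\cong\bigwedge^j\mathcal O^r$.

By Taylor's formula, the coefficients of the vector $F^{(i)}$, as a polynomial in the variables of positive weight, are non-zero rational multiples of the $\partial^\beta F$ with $1\le|\beta|\le i$. Every such $\beta$ occurs. Hence, for $w=w_0$,
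$$\operatorname{coker}(\mathcal K_d^*\to\mathcal K_{d+1}^*)\cong\mathcal T .$$

Put $\mathcal K(e)=\mathcal K/s^e\mathcal K$. The ring $\mathcal O/s^e$ is Gorenstein of dimension $d$. So its only non-zero local cohomology at the maximal ideal is $I_e=H^d_{\mathfrak m}(\mathcal O/s^e)$, the injective hull of its residue field.

Away from the closed point, $\operatorname{Spec}\mathcal O/s^e$ is smooth over $\Lambda/s^e$, and the $F_a^{(i)}$ form a regular sequence there. Thus $H_i(\mathcal K(e))$ has finite length for $i\ge1$. Computing the local hypercohomology of $\mathcal K(e)$ in two ways gives
$$H_i(\mathcal K(e))\cong H_{i+d}(\mathcal K(e)\otimes I_e)\qquad(i\ge1).$$
For $w<w_0$ these groups vanish. For $w=w_0$ they vanish when $i\ge2$, and $H_1(\mathcal K(e))=\operatorname{Hom}(\mathcal T/s^e\mathcal T,I_e)$. By Matlis duality, this module and $\mathcal T/s^e\mathcal T$ have the same length $h(e)$.

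The sequence $0\to\mathcal K(e)\xrightarrow{s}\mathcal K(e+1)\to\mathcal K(1)\to0$ now gives an exact sequence
$$0\to H_1(\mathcal K(e))\to H_1(\mathcal K(e+1))\to H_1(\mathcal K(1))\to A_w/s^eA_w\xrightarrow{s}A_w/s^{e+1}A_w .$$
By Krull's intersection theorem, a finite $\mathcal O$-module $M$ is $\Lambda$-flat if and only if $s:M/s^eM\to M/s^{e+1}M$ is injective for all $e$. So $A_w$ is flat for $w<w_0$. Moreover, flatness of $A_{w_0}$ and flatness of $\mathcal T$ are each equivalent to $h(e+1)=h(e)+h(1)$ for all $e$. ∎

For Pham–Brieskorn polynomials this gives a rigidity statement.

**Corollary 3.6.** *Let $2\le n\le m\le\infty$, and let*
$$F=x_1^{a_1}+\dots+x_n^{a_n}+\sum_\alpha c_\alpha(s)x^\alpha,\qquad c_\alpha\in s\Lambda,$$
*where the sum runs over the $\alpha$ with $\alpha_i\le a_i-2$ for all $i$ and $\sum\alpha_i/a_i\ge1$. Suppose that either*

1. *$n=2$; or*
2. *all $a_i>2n$, and only exponents with $\sum\alpha_i/a_i=1$ occur.*

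*Then $W(S)_m$ is flat if and only if all $c_\alpha$ vanish. Furthermore, for every $a\ge n+2$, $W(S)_m$ is not flat for*
$$F=x_1^a+\dots+x_n^a+s\,x_1^{a-2}x_2^2. \tag{3.3}$$

*Proof.* A constant family has flat jet spaces. So suppose that $W(S)_m$ is flat and $F=\sum x_i^{a_i}+s^eg+O(s^{e+1})$, with $0\ne g\in\mathbb K[x]$. In each case all $a_i>n$, and every monomial $x^\alpha$ of $g$ involves at least two variables.

The quotient of the ambient local ring by $(\partial_1^nF,\dots,\partial_n^nF)$ is $\Lambda$-flat and surjects onto $\mathcal T$. Both have special fibre $\mathbb K[x]/(x_1^{a_1-n},\dots,x_n^{a_n-n})$. By Theorem 3.5, $\mathcal T$ is flat, so the surjection is an isomorphism.

Let $\beta$ involve at least two variables, with $|\beta|\le n$. Then $\partial^\beta F=s^e(\partial^\beta g+O(s))$ vanishes in this flat ring. Therefore $\partial^\beta g\in(x_1^{a_1-n},\dots,x_n^{a_n-n})$. To reach a contradiction, it suffices to find such a $\beta\le\alpha$ with $\alpha_i-\beta_i<a_i-n$ for all $i$.

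In case (1) take $\beta=(1,1)$. For (3.3) take $\beta=(n-1,1,0,\dots,0)$. In case (2), at most one index $i$ has $\alpha_i\ge a_i-n$, since this forces $\alpha_i/a_i>1/2$. If there is one, take $\beta_i=\alpha_i-a_i+n+1\le n-1$, and $\beta_l=1$ for one other variable of $x^\alpha$. If there is none, differentiate once in each of two variables of $x^\alpha$. ∎

*Remark 3.* The family (3.3) is homogeneous, Newton non-degenerate and $\mu$-constant, and blowing up the origin is a simultaneous embedded resolution. It therefore answers the question in [Ley14, Remarque 3] negatively. It also shows that [Ley14, Théorème 3.7] must be read with reduced structures, as it is restated in [Ley18]. The non-flatness comes from embedded components contained in the special fibre.

## 4. Two families of examples without generic flatness

The fibres in Theorem 3.1 are reducible and have large codimension. We now show that generic flatness also fails for hypersurfaces and for normal varieties. Again $\Lambda=\mathbb K[s]$. We fix $\sigma=\zeta+\zeta^{-1}$ and $\nu$ as in Lemma 2.1.

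### 4.1. The first family: hypersurfaces

Let $W\subset\mathbb A^7\times S$ be given by
$$y\,x_1x_2x_3\,\kappa(x,u)=0 .$$
It is flat with reduced fibres.

**Theorem 4.1.** *The set $\Sigma_\infty(W)$ contains $\zeta+\zeta^{-1}$ for every root of unity $\zeta\ne\pm1$.*

Let $B$ be $\Lambda[x^{(j)},u^{(j)}:j\ge0]$ with the three $x_i^{(1)}$ inverted, and put $g=x_1x_2x_3\kappa$. The corresponding open set of $W(S)_\infty$ has algebra $\operatorname{Sym}_BE_g$. Consider the series
$$Y_4=y(t),\qquad Y_3=\kappa(t)Y_4,\qquad Y_2=x_3(t)Y_3,\qquad Y_1=x_2(t)Y_2,$$
so that $x_1(t)Y_1=0$. Let $I_k$ be the ideal generated by the coefficients of $Y_k$, and let $I_0=0$.

For $k\le3$, Lemma 2.2 applied modulo $I_{k-1}$ gives $I_k^2\subset I_{k-1}$. By induction, $I_1\cdots I_{k-1}I_k^2=0$. Multiplying coefficients of $Y_1,\dots,Y_4$ therefore defines a map
$$\phi:E_{x_1}\otimes_BE_{x_2}\otimes_BE_{x_3}\otimes_BE_\kappa\longrightarrow\operatorname{Sym}_B^4E_g .$$

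Let $R$ be the localization of $\Lambda[x,u]$ at $(s-\sigma,x,u)$. Define $B\to R$ by the family of lines
$$x_i(t)=x_i+t,\qquad u_1(t)=u_1,\qquad u_2(t)=u_2,\qquad u_3(t)=u_3+t .$$

**Lemma 4.2.** *The map $\phi\otimes_BR$ is injective.*

We first finish the proof of the theorem.

*Proof of Theorem 4.1.* By Lemma 2.2, the source of $\phi$ is
$$H_{t,\,x_1(t),\,x_2(t),\,x_3(t)}\big(B[[t]]/\kappa(t)\big).$$
The universal arc gives a homomorphism $\mathcal O_Z[t]\to B[[t]]/\kappa(t)$. Let $v$ be the image of $\nu/t\in H_{t,x}(\mathcal O_Z[t])$. Then $(s-\sigma)v=0$.

After specialization to $R$, this map on local cohomology is a translation by $t$ followed by a localization. The element $\nu/t$ is killed by $t$ and has the same annihilator in $\mathcal O_Z$ as $\nu$, so it survives. By Lemma 4.2, $\phi(v)\neq0$. Thus $s-\sigma$ is a zero divisor. ∎

*Proof of Lemma 4.2.* Over $R$, the series $\kappa(t)$ is a quadratic polynomial whose leading coefficient $1-u_1^2-su_1u_2-u_2^2$ is a unit. So $N=R[t]/g(t)$ is free of rank $5$. Let
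$$0=N_0\subset N_1\subset N_2\subset N_3\subset N_4=N$$
be the ideals generated by $0$, $x_2(t)x_3(t)\kappa(t)$, $x_3(t)\kappa(t)$, $\kappa(t)$ and $1$. The successive quotients are $R[t]/x_k(t)$ for $k\le3$, and $R[t]/\kappa(t)$.

Fourfold tensor products over $R$ are modules over $R[t_1,\dots,t_4]$. The elementary symmetric functions $e=(e_1,\dots,e_4)$ generate an ideal with the same radical as $(t_1,\dots,t_4)$. Hence $H_t(N)^{\otimes4}=H_e(N^{\otimes4})$. The two permutation actions differ by the sign character, which comes from permuting the Čech generators. Taking coinvariants gives
$$\operatorname{Sym}^4H_t(N)=H_e(\textstyle\bigwedge^4N).$$
With this identification, $\phi\otimes R$ is obtained by applying $H_e$ to the first map of the exact sequence
$$0\to\bigotimes_{k=1}^4N_k/N_{k-1}\xrightarrow{\ \wedge\ }\textstyle\bigwedge^4N\to Q\to0,\qquad Q=\bigwedge^2N_3\otimes\bigwedge^2(N/N_3).$$
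It suffices to show that $H^3_e(Q)=0$.

The module $Q$ has a filtration whose three quotients are isomorphic to $R$ and indexed by the pairs $i<l$ in $\{1,2,3\}$. On each quotient, $e$ acts by the elementary symmetric functions of the roots of $(t+x_i)(t+x_l)\kappa(t)$. These generate an ideal with the same radical as $(x_i,x_l,\kappa(0),\kappa'(0))$.

Modulo $x_1,x_2$, the last two generators are $x_3u_3$ and $x_3+u_3$. Modulo $x_1,x_3$, they are $-x_2^2u_2^2$ and $u_3-x_2u_2(su_1+2u_2)$. The third case is symmetric. Each ideal therefore has height $4$ in the regular ring $R$, and $H^3_e$ vanishes on each quotient. ∎

### 4.2. The second family: normal complete intersections

Let $W\subset\mathbb A^{15}\times S$ be given by
$$a_i^3+b_i^3=c_i^3\quad(0\le i\le3),\qquad\kappa(c_1-c_0,\;c_2-c_0,\;c_3-c_0,\;u_1,u_2,u_3)=0 .$$

**Theorem 4.3.** *The family $W\to S$ is flat, its fibres are normal irreducible complete intersections, and $\Sigma_\infty(W)$ contains $\zeta+\zeta^{-1}$ for every root of unity $\zeta\ne\pm1$.*

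The key point concerns arcs on the cubic cone. Let $\mathcal A$ be the $\mathbb K[c]$-algebra generated by the coefficients of $a(t)$ and $b(t)$, subject to $a(t)^3+b(t)^3=(c+t)^3$.

**Lemma 4.4.** *The module $H_c(\mathbb K[c])$ is a direct summand of the $\mathbb K[c]$-module $\mathcal A$.*

*Proof of Theorem 4.3.* Let $X=Z\times\mathbb A^1$, with last coordinate $c_0$, and put $c_i=c_0+x_i$. The morphism $W\to X$ is flat, with fibres the products of the four curves $a_i^3+b_i^3=c_i^3$. Hence $W$ is flat over $S$ with complete intersection fibres.

The fibres of $X\to S$ are integral, with singular locus of codimension at least $2$. The morphism $W\to X$ is smooth outside the sets $a_i=b_i=c_i=0$, which have codimension $2$ in each fibre of $W\to S$. So the fibres of $W\to S$ are normal. They are connected, being weighted cones, and hence irreducible.

Let $B$ be the algebra of $X(S)_\infty$ with the four $c_i^{(1)}$ inverted. On the $i$-th cubic cone, use $c_i(t)-c_i^{(0)}$ as a new parameter. This identifies the algebra of the corresponding open set of $W(S)_\infty$ with
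$$B\otimes_{\mathbb K[c_0^{(0)},\dots,c_3^{(0)}]}\mathcal A^{\otimes4}.$$
By Lemma 4.4, it has $H_{c_0^{(0)},\dots,c_3^{(0)}}(B)$ as a direct summand.

The arcs that are constant on $Z$ and have $c_0(t)=c_0+t$ define a retraction $B\to\mathcal O_X$. Therefore
$$H_{c_0,\dots,c_3}(\mathcal O_X)=H_x(\mathcal O_Z)\otimes_{\mathbb K}H_{c_0}(\mathbb K[c_0])$$
is also a direct summand. By Lemma 2.1 it has $(s-\sigma)$-torsion. ∎

*Proof of Lemma 4.4.* Let $f^{(j)}$ be the coefficients of $a(t)^3+b(t)^3-(c+t)^3$. The first three lie in $(a^{(0)},b^{(0)},c)$. Write
$$(f^{(0)},f^{(1)},f^{(2)})=(a^{(0)},b^{(0)},c)\,\Phi,\qquad\rho=\det\Phi .$$
By Cramer's rule, $c\rho=0$ in $\mathcal A$.

To see that $\rho\ne0$, fix $m\ge3$. In $\mathbb K[c,a^{(j)},b^{(j)}:j\le m]$ consider
$$I=(f^{(0)},\dots,f^{(m)})\subset J=(a^{(0)},b^{(0)},c,f^{(3)},\dots,f^{(m)}).$$
The zero set of $J$ is the space of $(m-3)$-jets of the smooth curve $a^3+b^3=1$, times an affine space. It is non-empty of codimension $m+1$. On the rest of the zero set of $I$ we have $(a^{(0)},b^{(0)})\neq(0,0)$, so that part is smooth of codimension $m+1$.

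Both generating sequences are therefore regular at any point of the zero set of $J$, and their transition determinant is $\rho$. Wiebe's lemma ([Wie69]; see [BH93, §2.3]) states that for two regular sequences of equal length generating $I\subset J$, the transition determinant has annihilator $J$ modulo $I$. So $\rho\notin I$ for every $m$, and $\rho\neq0$ in $\mathcal A$.

The algebra $\mathcal A$ has a derivation $D$ with $Dc=1$, $Da^{(j)}=(j+1)a^{(j+1)}$ and $Db^{(j)}=(j+1)b^{(j+1)}$. From $c\rho=0$ we get $c\,D^k\rho=-k\,D^{k-1}\rho$. So the $D^k\rho$ span a copy of $H_c(\mathbb K[c])$. This $\mathbb K[c]$-module is injective, hence a direct summand. ∎

*Remark 4.* Two questions remain open. Corollary 3.2 concerns flatness at a given arc. Is flatness of the whole arc space over a given parameter also undecidable? The families of this section have non-isolated singularities. Can $\Sigma_\infty(W)$ be infinite for a $\mu$-constant family of isolated hypersurface singularities?
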